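\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\let\epsilon=\varepsilon

\title{On Bounding Sum-of-Squares Proofs by Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Raghavendra and Weitz showed that when a polynomial system has a rich solution
space, every low-degree Sum-of-Squares proof can be traded for one with small
coefficients. Their argument passes to Gram matrices, projects them away from
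the kernel of a moment matrix, and repairs the resulting identity.

We give a shorter proof that uses no Gram matrices. Divide each squared
polynomial by the equality constraints and keep the remainder: the proof
obtained in this way is already small. The division is one change of basis. It
does not depend on the solution space, it never raises a degree, and it also
supplies the multipliers of the equalities. We recover the full theorem, with an
explicit bound on the coefficients.
\end{abstract}

\section{Introduction}

A Sum-of-Squares (SoS) proof certifies that a polynomial $r$ is non-negative
wherever some equalities $\cP$ and inequalities $\cQ$ hold. It does so by
writing $r$ as a sum of squares, squares times members of $\cQ$, and multiples
of members of $\cP$. The search for a proof of fixed degree is a semidefinite
program \cite{Par00,Las01}, and many algorithms rest on this fact.

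The degree of a proof does not control its coefficients. For a small example,
take the single constraint $x^2-x=0$. For every real $L$ there is a polynomial
$\lambda_L$ with
\[
x=\bigl(x+L(x^2-x)\bigr)^2+\lambda_L\cdot(x^2-x),
\]
so $x\ge 0$ has degree four proofs with arbitrarily large coefficients. Here the
cure is plain. Dividing the squared polynomial by $x^2-x$ leaves the remainder
$x$, and gives the proof $x=x^2-(x^2-x)$.

In general there is no cure. O'Donnell \cite{OD17} found a system in which every
degree two proof of a certain inequality has doubly exponential coefficients,
which defeats the usual analysis of the Ellipsoid algorithm. Raghavendra and
Weitz \cite{RW17} found such a system with Boolean variables. Their main
theorem, however, is positive: small proofs exist whenever the solution space is
\emph{rich}. It applies to \textsc{Max-CSP}, \textsc{Max-Clique},
\textsc{Max-Bisection} and optimization over the sphere, and it is the starting
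point of several later criteria \cite{BR20,GPS23,BMV25,Mas26}.

\subsection{Our Results}

We show that under the hypotheses of Raghavendra and Weitz, the cure in the
example always works. This gives a short proof of their theorem, which we state
formally as Theorem~\ref{thm:main}.

\begin{theorem}[{\cite[Theorem 4.1]{RW17}}]\label{thm:intro}
Let $S$ be a set of solutions of $(\cP,\cQ)$ in $\R^n$, and let $d\le k$.
Suppose that:
\begin{enumerate}
\item The non-zero eigenvalues of the degree $d$ moment matrix of $S$ are at
least $\delta$.
\item Each degree $d$ polynomial vanishing on $S$ can be derived from $\cP$ in
degree $k$.
\item Each member of $\cQ$ exceeds $\epsilon$ on $S$.
\end{enumerate}
Then every polynomial with a degree $d$ SoS proof has a degree $k$ SoS proof
whose coefficients are at most
$2^{\poly(n^k,\log\frac1\delta,\log\frac1\epsilon)}$ in absolute value.
\end{theorem}

The argument in \cite{RW17} encodes the squares as Gram matrices, conjugates
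these by a spectral projector, and absorbs the cross terms into the ideal. It
then bounds the traces of the new matrices by averaging over $S$, and ends by
solving a linear system for the multipliers with Cramer's rule. The versions of
Bulatov and Rafiey \cite[Section 7]{BR20} and Mastrolilli \cite[Section 3]{Mas26}
also go through Gram matrices and their traces.

Our observation is that the final linear system can carry out the entire
construction. Once the monomials are added to it in order of degree, solving it
is a division with remainder (Lemma~\ref{lem:division}), and this one operation
produces both the new squares and the new multipliers. The Gram matrices, their
projections, the cross terms and the trace inequality all disappear, as does the
need to factor a matrix back into squares. The eigenvalue hypothesis is used
once, to estimate the length of a vector.

Division also takes care of the degree. The projector in \cite{RW17} acts on all
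polynomials of degree $d$ and can raise degrees, so that argument, read
literally, gives degree $k+O(d)$. This is harmless in its applications, but
remainders give the stated degree $k$ with no further work.

The ingredients are not new. The averaging over $S$ and the uses of the
eigenvalue bound and of Cramer's rule come from \cite{RW17}. For the hypercube,
our argument is close to that of O'Donnell \cite{OD17}. The closest recent proof
is Mastrolilli's, for Boolean systems \cite[Lemma 3.1 and Theorem 3.3]{Mas26}.
After projecting the Gram matrices, he gathers the error into one polynomial
vanishing on $S$ and divides it by a Gr\"obner basis. We gather the error in the
same way. Reducing SoS proofs modulo a Gr\"obner basis is standard (see, e.g.,
\cite{BMPV25}), and so is dividing by Gaussian elimination \cite{Laz83}.

\section{Preliminaries}

Fix $d\le k$. Let $\R[x]_k$ be the space of polynomials in $x_1,\dots,x_n$ of
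degree at most $k$, and let $N=\binom{n+k}{k}\le(n+1)^k$ be its dimension. We
identify a polynomial with its vector of coefficients, and write $\|f\|$ for the
$\ell_1$ norm and $\|f\|_2$ for the Euclidean norm of this vector. Then
$\|fg\|\le\|f\|\|g\|$, and $\|f\|^2\le N\|f\|_2^2$ for $f\in\R[x]_k$. The phrase
``degree $k$'' always means degree at most $k$.

\subsection{Polynomial Proofs}

Let $\cP=\{p_1,\dots,p_m\}$ and $\cQ$ be finite sets of polynomials. A
\emph{solution} is a point at which every $p_i$ is zero and every $q\in\cQ$ is
non-negative.

\begin{definition}
A \emph{degree $k$ derivation} of $f$ is an identity $f=\sum_i\lambda_ip_i$ in
which each summand has degree $k$. A \emph{degree $d$ SoS proof} of $r$ is an
identity
\begin{equation}\label{eq:proof}
r=\sum_j w_jh_j^2+\sum_i\lambda_ip_i,\qquad w_j\in\{1\}\cup\cQ,
\end{equation}
in which each summand has degree $d$. The $w_j$ may repeat, and terms
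$w_jh_j^2$ that are zero are omitted.
\end{definition}

As in \cite{RW17}, the polynomial $r$ and the constraints are the input, with
coefficients of $\poly(n^d)$ bits, and the coordinates of solutions are bounded
by $2^{\poly(n^d)}$. We take the $p_i$ to have integer coefficients. Clearing
denominators achieves this, and rescales each $p_i$ of degree $k$ and its
multiplier by a factor of at most $2^{\poly(n^k)}$. Constraints of larger degree
never enter our proofs. We may therefore fix a number $B$, with
$1\le B\le2^{\poly(n^k)}$, that bounds $\|r\|$, the norm of each constraint of
degree $k$, and the value of $r$ at each solution.

\subsection{Rich Solution Spaces}

Let $S$ be a non-empty set of solutions, and let $\E$ denote the average over
$S$. In \cite{RW17} this is the uniform average over all solutions, but any
probability distribution on $S$ will do. The \emph{moment matrix} $M$ is the
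positive semidefinite matrix, indexed by the monomials of degree $d$, for which
\[
f^TMf=\E[f^2]\qquad\text{for all } f\in\R[x]_d .
\]
In particular, every $f\in\R[x]_d$ that vanishes on $S$ lies in $\ker M$.

\begin{definition}[{\cite[Definition 2.3]{RW17}}]
The set $S$ is \emph{$(\delta,k,\epsilon)$-rich up to degree $d$} if the
following hold.
\begin{itemize}
\item \emph{Spectral richness:} $M$ has no eigenvalue in the interval
$(0,\delta)$.
\item \emph{Completeness:} each polynomial in $\ker M$ has a degree $k$
derivation.
\item \emph{Robustness:} $q>\epsilon$ on $S$ for each $q\in\cQ$.
\end{itemize}
\end{definition}

Lowering $\delta$ or $\epsilon$ preserves these conditions, so we assume
$0<\delta,\epsilon\le1$.

\section{Division by the Equality Constraints}

The following lemma is our only tool. It holds for any integer polynomials
$p_1,\dots,p_m$ and makes no reference to $S$. Put $\Delta=NB^N$.

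\begin{lemma}\label{lem:division}
There is a linear map $f\mapsto\bar f$ on $\R[x]_k$ such that each $f$ can be
written as $f=\bar f+\sum_i\mu_ip_i$, with $\deg\mu_ip_i\le k$ and
\begin{enumerate}
\item[(a)] $\deg\bar f\le\deg f$;
\item[(b)] $\bar f=0$ if $f$ has a degree $k$ derivation;
\item[(c)] $\|\bar f\|+\sum_i\|\mu_i\|\le\Delta\|f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
List all products $x^\beta p_i$ of degree $k$, followed by all monomials of
$\R[x]_k$ in order of increasing degree. Delete each entry that lies in the span
of the earlier ones. The survivors are a basis of $\R[x]_k$. Expand $f$ in this
basis, and let $\bar f$ be the contribution of the monomials and
$\sum_i\mu_ip_i$ that of the products. Each initial segment of the list is
spanned by its own survivors, which gives (a) and (b).

The basis vectors are the columns of an invertible integer matrix, whose
determinant is at least $1$ in absolute value. They have norm at most $B$, and
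any determinant is bounded by the product of the $\ell_1$ norms of its columns.
By Cramer's rule, each of the $N$ coordinates of $f$ is at most $B^{N-1}\|f\|$
in absolute value. Summing gives (c).
\end{proof}

We call $\bar f$ the \emph{remainder} of $f$. It agrees with $f$ at every
solution. The rest of this section is illustration, and is not used in the proof
of the theorem.

\paragraph{\textsc{Max-CSP}: $\cP=\{x_i^2-x_i \mid i\in[n]\}$.}
The surviving monomials are the multilinear ones, so $\bar f$ is the
multilinearization of $f$. Compare this with orthogonal projection away from
$\ker M$. For $n=1$ and $d=k=2$, the remainder of $x$ is $x$, while its
projection is $(x+x^2)/2$, whose square has degree four.

\paragraph{\textsc{Max-Clique}:
$\cP=\{x_i^2-x_i \mid i\in[n]\}\cup\{x_ix_j \mid i\ne j,\ (i,j)\notin E\}$.}
The remainder is found by multilinearizing and then erasing the monomials that
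do not index cliques. In these two examples $\cP$ is a Gr\"obner basis, but the
lemma does not need one.

\subsection{Limitations}

Two conventions of \cite{RW17} deserve comment, since the theorem fails without
them.

First, the coefficients of $\cP$ must have bounded bit length, and not merely
bounded size. For $0<\eta<1$, the system $\cP=\{\eta x\}$ has a $(1,2,1)$-rich
solution space up to degree $2$. Yet a proof $x=\sum_jh_j^2+\lambda\cdot\eta x$
must have $h_j(0)=0$ for all $j$, and hence $\lambda(0)=1/\eta$.

Second, the coefficients of a proof are real numbers, and counting their bits
means bounding their magnitude. An exactly rational proof of degree $k$ need not
exist. Scheiderer \cite{Sch16} gives a rational quartic form $F(x,y,z)$ that is
a sum of squares of real polynomials but not of rational ones. Let
$s=x^2+y^2+z^2$ and $\cP=\{s-1\}$, a system that is rich with $k=d=4$
\cite[Section 3]{RW17}. A rational proof of $F$ of degree four would give
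$F=\sum_j(c_j+\ell_j+g_j)^2$ on the sphere, with rational forms $c_j,\ell_j,g_j$
of degrees $0,1,2$. Averaging over antipodal points and homogenizing, we would
get $F=\sum_j\bigl((c_js+g_j)^2+\ell_j^2s\bigr)$, a sum of rational squares.

\section{Remainders Yield Bounded SoS Proofs}

We now prove the formal version of Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
Let $S$ be $(\delta,k,\epsilon)$-rich up to degree $d$, and let $r$ have the
degree $d$ SoS proof \eqref{eq:proof}. Then $r$ has a degree $k$ SoS proof
\begin{equation}\label{eq:new}
r=\sum_jw_j\bar h_j^{\,2}+\sum_i\mu_ip_i
\end{equation}
in which $\sum_j\|\bar h_j\|^2$ and $\sum_i\|\mu_i\|$ are both at most
$2N^4B^{3N+2}/(\delta\epsilon)$. Hence all of its coefficients are bounded by
$2^{\poly(n^k,\log\frac1\delta,\log\frac1\epsilon)}$. If $k=O(d)$ and
$1/\delta,1/\epsilon\le2^{\poly(n^d)}$, this bound is $2^{\poly(n^d)}$.
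\end{theorem}

\begin{proof}
By completeness and (b), every polynomial in $\ker M$ has remainder zero.

Let $\rho=r-\sum_jw_j\bar h_j^{\,2}$. By (a), $\rho$ and all of its summands
have degree $d$. Since $\bar h_j=h_j$ on $S$, the identity \eqref{eq:proof}
shows that $\rho$ vanishes on $S$. So $\rho\in\ker M$ and $\bar\rho=0$, and
dividing $\rho$ gives \eqref{eq:new}.

To bound the squares, write $h_j=f_j+u_j$ with $u_j\in\ker M$ and
$f_j\in\R[x]_d$ orthogonal to $\ker M$. Then $\bar h_j=\bar f_j$, and spectral
richness gives $\delta\|f_j\|_2^2\le h_j^TMh_j=\E[h_j^2]$. By robustness and
\eqref{eq:proof}, we have $\epsilon\sum_jh_j^2\le r\le B$ on $S$. Using (c),
\[
\sum_j\|\bar h_j\|^2
\;\le\;\Delta^2N\sum_j\|f_j\|_2^2
\;\le\;\frac{\Delta^2N}{\delta}\,\E\Bigl[\sum_jh_j^2\Bigr]
\;\le\;\frac{\Delta^2NB}{\delta\epsilon}=:T .
\]
Note that $T\ge1$. The multipliers came from dividing $\rho$, so (c) also gives
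\[
\sum_i\|\mu_i\|\;\le\;\Delta\|\rho\|\;\le\;\Delta(B+BT)\;\le\;2\Delta BT
\;=\;\frac{2N^4B^{3N+2}}{\delta\epsilon}. \qedhere
\]
\end{proof}

\end{document}
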